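\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainconstruction}[theorem]{Main Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Mod}{\mathcal{M}\mathit{od}_\parallel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\let\phi\varphi
\let\theta\vartheta
\let\ep\varepsilon

\title{A short construction of initial data sets\\ with lightlike parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

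\begin{document}
\maketitle

\begin{abstract}
Ammann, Kr\"oncke and M\"uller turned curves in the moduli space of metrics with a parallel spinor on a closed manifold $M$ into initial data for Lorentzian manifolds with a lightlike parallel spinor. The hard step is to show that the natural transport of spinors along a Ricci-flat path with divergence-free derivative keeps parallel spinors parallel. We deduce this from the Codazzi equation, the divergence theorem and Gr\"onwall's inequality, without using any Dirac operator. This gives a short proof of their construction on $M\times I$ and on $M\times S^1$, including the twisted version.
\end{abstract}

\section{Introduction}

\subsection{Lightlike parallel spinors}

Suppose that a Lorentzian spin manifold has a parallel spinor whose Dirac current is lightlike. A spacelike hypersurface $(N,h)$ then inherits a nowhere vanishing spinor $\Psi$ and a symmetric endomorphism field $\ol W$ such that
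\begin{align}
 \na^N_X\Psi&=\tfrac i2\,\ol W(X)\cdot\Psi\qquad\text{for all }X\in TN,\label{eq.killing}\\
 U_\Psi\cdot\Psi&=i\,|U_\Psi|\,\Psi,\qquad |U_\Psi|=|\Psi|^2.\label{eq.current}
\end{align}
Here the vector field $U_\Psi$ is defined by $h(U_\Psi,X)=-i\langle X\cdot\Psi,\Psi\rangle$. These are the \emph{constraint equations}. Baum, Leistner and Lischewski \cite{BLL,LL} showed that every solution comes from such a Lorentzian manifold. Solving the constraint equations is therefore a way to produce Lorentzian metrics of special holonomy.

\subsection{Initial data from families of metrics}

Many solutions were found by Ammann, Kr\"oncke and M\"uller \cite{AKM}. They represent a curve in the premoduli space of metrics with a parallel spinor on a closed manifold $M$ by a family $g_s$, $s\in I$, with $\divv^{g_s}\dot g_s=0$. They move a parallel spinor along this family by the transport of Bourguignon--Gauduchon \cite{BG} and B\"ar--Gauduchon--Moroianu \cite{BGM}, called the BBGM transport. If the resulting spinors $\phi_s$ are parallel, then $F(s)\phi_s$ solves the constraint equations on $(M\times I,g_s+ds^2)$ for any positive function $F$. The difficulty is to prove that they are parallel.

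Two proofs are known to us. The original one \cite[Secs.~3 and~4]{AKM} extends a Weitzenb\"ock formula of Wang \cite{Wang} and inverts the Dirac operator twisted by $T^*M$. This yields a Gr\"onwall inequality for the $H^1$-norm of $\na\phi_s$ as long as the kernel of that operator has constant dimension. The restriction is then removed by means of analytic perturbation theory, the holonomy rigidity theorem of \cite{AKWW}, and an approximation of smooth paths by piecewise analytic ones.

The second proof, by Ammann, Gl\"ockle and Kr\"oncke \cite[Theorems~1.1 and~4.22]{AGK}, is the closest earlier work. It uses the Lorentzian spin connection along an initial data set, and its input is the momentum constraint $\divv\dot g_s=d\tr\dot g_s$. To recover the result of \cite{AKM} from it, one shows in addition that $\tr\dot g_s$ is constant on $M$, which follows from the linearized curvature equation and the maximum principle. The theorems of \cite{AGK} allow a lapse function and metrics of non-negative scalar curvature. We do not aim at this generality.

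In the setting of \cite{AKM} all the metrics are known to be Ricci-flat, and we show that this permits a direct argument. We differentiate the energy
\[
 E(s)=\int_M|\na\phi_s|^2\,dv^{g_s}.
\]
Only one term of $E'$ is not visibly quadratic in $\na\phi_s$. In this term we integrate by parts, exchange two derivatives, and integrate by parts again. The exchange costs nothing because $\Ric=0$, and the last step costs nothing because $\divv\dot g_s=0$. Hence $|E'|\le CE$, so $E$ vanishes everywhere if it vanishes once. No Dirac operator, spectral estimate, holonomy theory or Lorentzian geometry is needed. Neither is the momentum constraint, as we never linearize a curvature condition. Elliptic theory enters only in the standard choice of a divergence-free representative.

Several ingredients are taken from earlier work. The scheme of transporting the spinor and then showing that a defect depending on $s$ vanishes is that of \cite{AKM,AGK}. The energy $E$ and its first variation are due to Ammann, Wei\ss{} and Witt \cite{AWW}. The relation between its gradient and the Ricci tensor is known from the study of the spinor flow, see He--Wang \cite{HW} and Baldauf--Ozuch \cite{BO}, and Lemma~\ref{lem.parts} is a form of that relation. Our contribution is the observation that it suffices to prove the transport theorem.

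Section~\ref{sec.prelim} fixes the notation. The transport theorem is proved in Sections~\ref{sec.var} and~\ref{sec.transport}. In Sections~\ref{sec.sol} and~\ref{sec.moduli} we derive from it the three main constructions of \cite{AKM}, essentially as is done there. The choice of representative is treated in Appendix~\ref{app.gauge}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Conventions}

Throughout, $M$ is a closed connected spin manifold of dimension $m$, $I$ is an interval, and $g_s$, $s\in I$, is a smooth family of Riemannian metrics on $M$. We set
\[
 N=M\times I,\qquad h=g_s+ds^2,\qquad \nu=\partial_s,\qquad M_s=M\times\{s\}.
\]
All computations take place in the complex spinor bundle $\Sigma N$, with its Clifford multiplication. The latter is skew-adjoint and satisfies $X\cdot X\cdot\phi=-|X|^2\phi$. The Hermitian product $\langle\,,\rangle$ is linear in its first entry, and $(\,,)$ denotes its real part. We put $R_{X,Y}=[\na_X,\na_Y]-\na_{[X,Y]}$.

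By $e_1,\dots,e_m$ we mean a local orthonormal frame tangent to the slices $M_s$. Repeated indices are summed from $1$ to $m$. We abbreviate $\na_k=\na_{e_k}$ and $|\na\phi|^2=(\na_k\phi,\na_k\phi)$. Divergences are taken within the slices.

\subsection{Spinors on the cylinder}

The facts in this subsection are standard, see \cite{BGM} and \cite[Sec.~3.1]{Friedrich}. Let $\na^N$ be the Levi-Civita connection of $h$, and let $W=-\na^N\nu$. Then $W$ is symmetric, $W(\nu)=0$, and
\begin{equation}\label{eq.W}
 \dot g_s=-2g_s(W\,\cdot\,,\,\cdot\,),\qquad \partial_s\,dv^{g_s}=-(\tr W)\,dv^{g_s}.
\end{equation}
We write $W_{jk}=h(W(e_j),e_k)$ and $\na_lW_{jk}=h((\na_lW)(e_j),e_k)$. Here $\na$ is the metric connection on $TN$ given by
\[
 \na_XY=\na^N_XY-h(W(X),Y)\,\nu+h(\nu,Y)\,W(X).
\]
It makes $\nu$ parallel, restricts to the Levi-Civita connection on every slice, and satisfies $\na_\nu=\na^N_\nu$. Its lift to $\Sigma N$ preserves the Hermitian product and Clifford multiplication, and for all $X,Y\in TN$ we have
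\begin{align}
 \na^N_X\phi&=\na_X\phi+\tfrac12W(X)\cdot\nu\cdot\phi,\label{eq.gauss}\\
 R_{X,Y}\phi&=\tfrac14\,h(R_{X,Y}e_l,e_j)\,e_l\cdot e_j\cdot\phi.\label{eq.curv}
\end{align}
For $X$ tangent to $M_s$, formula \eqref{eq.curv} and the first Bianchi identity give the usual identity
\begin{equation}\label{eq.ricci}
 e_l\cdot R_{e_l,X}\phi=\tfrac12\Ric^{g_s}(X)\cdot\phi.
\end{equation}

\subsection{The BBGM transport}\label{subsec.bbgm}

Clifford multiplication by $\nu$ splits $\Sigma N$ into two orthogonal, $\na$-parallel eigenbundles with eigenvalues $\pm i$. Restrict the spin representation of $\Spin(m+1)$ to $\Spin(m)$. One finds that along $M_s$ these eigenbundles are the two half-spinor bundles of $(M,g_s)$ if $m$ is even, and two copies of its spinor bundle if $m$ is odd. In both cases $\na$ induces the Levi-Civita connection on them. So we identify $\Sigma^{g_s}M$ with $\Sigma N|_{M_s}$ for even $m$, and with its $i$-eigenbundle for odd $m$.

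A family of spinors $\phi_s$ on $(M,g_s)$ is thus a section $\phi$ of $\Sigma N$. By definition, the family arises by \emph{BBGM transport} if $\na_\nu\phi=0$. This is a linear ordinary differential equation on each line $\{x\}\times I$. Hence every spinor on one slice has a unique smooth extension of this kind.

\section{Variation of the energy}\label{sec.var}

\begin{lemma}\label{lem.var}
If $\divv^{g_s}\dot g_s=0$ and $\na_\nu\phi=0$, then
\[
 \partial_s|\na\phi|^2=2W_{jk}\,(\na_j\phi,\na_k\phi)+\na_lW_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_k\phi).
\]
\end{lemma}

\begin{proof}
The connection $\na$ differs from $\na^N$ on vectors tangent to the slices only by the tangential projection, and this projection commutes with $\na^N_\nu$. Therefore
\[
 h(R_{\nu,e_k}e_l,e_j)=h(R^N_{\nu,e_k}e_l,e_j)=h(R^N_{e_l,e_j}\nu,e_k)=\na_jW_{lk}-\na_lW_{jk},
\]
where the last step is the Codazzi equation. By \eqref{eq.W} we have $\na_jW_{jk}=0$. So \eqref{eq.curv} and the Clifford relations give
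\[
 R_{\nu,e_k}\phi=\tfrac14\na_lW_{jk}\,(e_j\cdot e_l-e_l\cdot e_j)\cdot\phi
 =-\tfrac12\na_lW_{jk}\,e_l\cdot e_j\cdot\phi.
\]
Choose the frame parallel along the lines $\{x\}\times I$. Then $[\nu,e_k]=W(e_k)$, and $\na_\nu\phi=0$ implies
\[
 \na_\nu\na_k\phi=W_{jk}\na_j\phi+R_{\nu,e_k}\phi.
\]
Now take the product with $2\na_k\phi$ and use that $e_l$ is skew-adjoint.
\end{proof}

The last term in Lemma~\ref{lem.var} is only linear in $\na\phi$. It becomes quadratic after integration.

\begin{lemma}\label{lem.parts}
If $\Ric^{g_s}=0$ and $\divv^{g_s}\dot g_s=0$, then every section $\phi$ of $\Sigma N|_{M_s}$ satisfies
\[
 \int_{M_s}\na_lW_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_k\phi)
 =\int_{M_s}W_{jk}\bigl[(e_j\cdot\na_k\phi,\,e_l\cdot\na_l\phi)-(e_j\cdot\na_l\phi,\,e_l\cdot\na_k\phi)\bigr].
\]
\end{lemma}

\begin{proof}
The vector field
\[
 Z=W_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_k\phi)\,e_l-W_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_l\phi)\,e_k
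\]
on $M_s$ does not depend on the frame. At a point where the frame is synchronous in $M_s$, the product rule gives
\begin{align*}
 \divv Z={}&\na_lW_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_k\phi)-\na_kW_{jk}\,(e_j\cdot\phi,\,e_l\cdot\na_l\phi)\\
 &+W_{jk}\bigl[(e_j\cdot\na_l\phi,\,e_l\cdot\na_k\phi)-(e_j\cdot\na_k\phi,\,e_l\cdot\na_l\phi)\bigr]\\
 &+W_{jk}\,(e_j\cdot\phi,\,e_l\cdot R_{e_l,e_k}\phi).
\end{align*}
The second term vanishes because $\na_kW_{jk}=0$, and the last one vanishes by \eqref{eq.ricci}. The claim follows from $\int_{M_s}\divv Z=0$.
\end{proof}

\section{Parallel spinors stay parallel}\label{sec.transport}

\begin{proposition}\label{prop.transport}
Let $g_s$, $s\in I$, be Ricci-flat metrics on $M$ with $\divv^{g_s}\dot g_s=0$, and let $\phi$ be a section of $\Sigma N$ with $\na_\nu\phi=0$. If $\phi$ is $\na$-parallel along one slice $M_{s_0}$, then $\na\phi=0$ on all of $N$. In particular, the BBGM transport along $g_s$ maps parallel spinors to parallel spinors.
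\end{proposition}

\begin{proof}
Put $E(s)=\int_{M_s}|\na\phi|^2$. By \eqref{eq.W} and Lemmas~\ref{lem.var} and~\ref{lem.parts},
\begin{align*}
 E'(s)=\int_{M_s}\Bigl(&2W_{jk}\,(\na_j\phi,\na_k\phi)-(\tr W)\,|\na\phi|^2\\
 &+W_{jk}\,(e_j\cdot\na_k\phi,\,e_l\cdot\na_l\phi)-W_{jk}\,(e_j\cdot\na_l\phi,\,e_l\cdot\na_k\phi)\Bigr).
\end{align*}
Let $w(s)$ be the maximum of the operator norm of $W$ on $M_s$, which is continuous in $s$. Evaluate the integrand in a basis of eigenvectors of $W$. The first term is at most $2w|\na\phi|^2$ in absolute value. Each of the other three is at most $mw|\na\phi|^2$, since $(\sum_l|\na_l\phi|)^2\le m|\na\phi|^2$. Thus
\[
 |E'(s)|\le(3m+2)\,w(s)\,E(s).
\]
As $E(s_0)=0$, Gr\"onwall's inequality shows that $E$ vanishes on both sides of $s_0$.
\end{proof}

\section{Solving the constraint equations}\label{sec.sol}

\begin{proposition}\label{prop.sol}
Let $\phi$ be a section of $\Sigma N$ with $\na\phi=0$, $|\phi|=1$ and $\nu\cdot\phi=\ep i\phi$, where $\ep\in\{1,-1\}$. Then for every smooth function $F\colon I\to\R_{>0}$ the pair
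\begin{equation}\label{eq.data}
 \Psi=F\phi,\qquad \ol W=\ep\Bigl(W-2\frac{F'}{F}\,ds\otimes\nu\Bigr)
\end{equation}
solves \eqref{eq.killing} and \eqref{eq.current}.
\end{proposition}

\begin{proof}
Clearly $\ol W$ is symmetric. We have $\nu\cdot\Psi=\ep i\Psi$, or equivalently $\Psi=-\ep i\,\nu\cdot\Psi$. So \eqref{eq.gauss} gives, for all $X\in TN$,
\[
 \na^N_X\Psi=\frac{F'}{F}\,ds(X)\,\Psi+\frac{\ep i}{2}\,W(X)\cdot\Psi=\frac i2\,\ol W(X)\cdot\Psi.
\]
If $X\perp\nu$, then $X\cdot\Psi$ and $\Psi$ lie in different eigenbundles of $\nu$, and so they are orthogonal. Moreover $-i\langle\nu\cdot\Psi,\Psi\rangle=\ep F^2$. Hence $U_\Psi=\ep F^2\nu$, and \eqref{eq.current} follows.
\end{proof}

For $\ep=1$ these are the data of \cite[Sec.~5]{AKM}. Admitting $\ep=-1$ makes the change of orientation used there unnecessary.

\section{Initial data from curves in the moduli space}\label{sec.moduli}

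Let $\Diff_0(M)$ be the identity component of the diffeomorphism group. The premoduli space $\Mod(M)$ is the quotient by $\Diff_0(M)$ of the space of metrics on $M$ whose universal covering has a non-zero parallel spinor. These metrics are Ricci-flat by \eqref{eq.ricci}. A smooth curve in $\Mod(M)$ is given by a smooth family of such metrics, and a smooth closed curve by a periodic family.\footnote{This agrees with the manifold structure of \cite{AKWW}, which is needed only to interpret the word ``smooth''. In slice charts a smooth curve has smooth local lifts, and two lifts differ locally by a smooth path in $\Diff_0(M)$. Since this group is path connected, the lifts can be patched together over an interval or a circle.}
As in \cite[Sec.~5]{AKM}, the construction starts from a non-zero parallel spinor on $M$ itself for one parameter value. See Remark~\ref{rem.cover} for the case where there is none.

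\begin{mainconstruction}[Open case]\label{main.open}
Let $I\to\Mod(M)$ be a smooth curve whose value at some $s_0\in I$ admits a non-zero parallel spinor on $M$. Then the curve has a representative $g_s$ with $\divv^{g_s}\dot g_s=0$. For each such representative and each smooth $F\colon I\to\R_{>0}$, the constraint equations \eqref{eq.killing} and \eqref{eq.current} have a solution on $(M\times I,g_s+ds^2)$ with $|\Psi(x,s)|=F(s)$. It is given by \eqref{eq.data}, where $\phi$ is the BBGM transport of a parallel spinor.
\end{mainconstruction}

\begin{proof}
The representative exists by Lemma~\ref{lem.gauge}. Extend a non-zero parallel spinor on $M_{s_0}$ by BBGM transport. By Proposition~\ref{prop.transport} the extension is $\na$-parallel, and so are its components in the two eigenbundles of $\nu$. One of them is non-zero, and it has constant length. Normalize it and apply Proposition~\ref{prop.sol}.
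\end{proof}

Now consider a closed curve $S^1=\R/L\Z\to\Mod(M)$. By Lemma~\ref{lem.gauge} it has a representative $g_s$, $s\in\R$, with
\[
 \divv^{g_s}\dot g_s=0,\qquad g_{s+L}=\zeta^*g_s\quad\text{for all }s,
\]
for some $\zeta\in\Diff_0(M)$. Fix any such $g_s$ and $\zeta$. The map $T(x,s)=(\zeta^{-1}(x),s+L)$ is an isometry of $N=M\times\R$ that preserves $\nu$, and hence $W$ and $\na$. The quotient $N_0=N/\langle T\rangle$ is diffeomorphic to $M\times S^1$, because $\zeta$ is isotopic to the identity.

Choose a spin structure on $N_0$ that induces the given one on $M$. Then $T$ acts on sections of $\Sigma N$ by pullback, and the invariant sections are the spinors on $N_0$. By Proposition~\ref{prop.transport}, the parallel spinors on $(M,g_0)$ extend uniquely to $\na$-parallel sections over $N$. So $T^*$ induces a unitary endomorphism $P$ of the space of parallel spinors on $(M,g_0)$, namely BBGM transport once around the curve. The equation $P\phi_0=\phi_0$, for a suitable spin structure on $N_0$, is the \emph{fitting condition} of \cite{AKM}.

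For $\theta\in\C$ with $|\theta|=1$, let $L_\theta$ be the flat Hermitian line bundle over $S^1$ obtained from $\C\times\R$ by identifying $(v,s)$ with $(\theta v,s+L)$. We pull it back to $N_0$. Sections of $\Sigma N_0\otimes L_\theta$ are then the same as sections $\Psi$ of $\Sigma N$ with $T^*\Psi=\theta\Psi$.

\begin{mainconstruction}[Closed case, untwisted and twisted]\label{main.closed}
In this situation, let $\phi_0\neq0$ be a parallel spinor on $(M,g_0)$ with $P\phi_0=\theta\phi_0$. Then for every smooth $F\colon S^1\to\R_{>0}$ there is a section $\Psi$ of $\Sigma N_0\otimes L_\theta$ of length $F$ that solves \eqref{eq.killing} and \eqref{eq.current}. If the fitting condition holds, that is, if $\theta=1$, this is a solution of the untwisted constraint equations on $N_0\cong M\times S^1$.
\end{mainconstruction}

\begin{proof}
Let $\phi$ be the $\na$-parallel extension of $\phi_0$. The parallel sections $T^*\phi$ and $\theta\phi$ agree on $M_0$, hence everywhere. Since $T^*$ commutes with multiplication by $\nu$, we may replace $\phi$ by a normalized non-zero component in an eigenbundle of $\nu$. Regard $F$ as an $L$-periodic function. The solution \eqref{eq.data} then satisfies $T^*\Psi=\theta\Psi$ and $T^*\ol W=\ol W$, so it descends to $N_0$.
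\end{proof}

As $P$ is unitary, an eigenvector $\phi_0$ exists whenever $(M,g_0)$ has a non-zero parallel spinor.

\begin{rem}\label{rem.cover}
An arbitrary smooth curve in $\Mod(M)$, with $M$ oriented but not necessarily spin, gives solutions on $\widetilde M\times I$, where $\widetilde M$ is the universal covering. To see this, take an orthonormal basis of the parallel spinors on $(\widetilde M,g_{s_0})$ and extend it by BBGM transport. Deck transformations lift to spinors up to sign, and they change this basis by constant unitary matrices. After summation over the basis, $|\na\phi|^2$, the field $Z$ and all the other terms in Sections~\ref{sec.var} and~\ref{sec.transport} therefore descend to $M$. Integrating them over $M$ proves Proposition~\ref{prop.transport} for $\widetilde M$, and Proposition~\ref{prop.sol} applies as before.
\end{rem}

\appendix

\section{The divergence-free representative}\label{app.gauge}

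The following lemma is well known, compare \cite[App.~D]{AKM}. We include a proof in order to record the periodic case.

\begin{lemma}\label{lem.gauge}
Let $\hat g_s$, $s\in I$, be a smooth family of Ricci-flat metrics on $M$, and let $s_0\in I$. There is a smooth family $f_s\in\Diff_0(M)$ with $f_{s_0}=\id$ such that $g_s=f_s^*\hat g_s$ satisfies $\divv^{g_s}\dot g_s=0$. If $I=\R$, $s_0=0$ and $\hat g_s$ is $L$-periodic, then we can also achieve $g_{s+L}=f_L^*g_s$ for all $s$.
\end{lemma}

\begin{proof}
Put $A_sX=\mathcal L_X\hat g_s$. The formal adjoint $A_s^*$ is a constant multiple of the divergence of $\hat g_s$. Since $A_s$ has injective symbol, $A_s^*A_s$ is self-adjoint and strongly elliptic, and its kernel consists of the Killing fields. On a closed Ricci-flat manifold, Bochner's theorem identifies both the Killing fields and the harmonic $1$-forms with the parallel vector fields \cite[Chap.~1]{Besse}. So this kernel has dimension $b_1(M)$ for all $s$.

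For a smooth family of self-adjoint strongly elliptic operators on a closed manifold whose kernels have constant dimension, the Green operators depend smoothly on the parameter \cite[Sec.~7.1]{Kodaira}. Let $G_s$ be the Green operator of $A_s^*A_s$. As the image of $A_s^*$ is orthogonal to $\ker A_s$, the smooth family $X_s=-G_sA_s^*\partial_s\hat g_s$ satisfies
\[
 A_s^*\bigl(\partial_s\hat g_s+\mathcal L_{X_s}\hat g_s\bigr)=0.
\]
Define $f_s$ by $\partial_sf_s=X_s\circ f_s$ and $f_{s_0}=\id$. Then $\dot g_s=f_s^*(\partial_s\hat g_s+\mathcal L_{X_s}\hat g_s)$ is divergence free with respect to $g_s$. If $\hat g_s$ is $L$-periodic, then so is $X_s$. Hence $f_{s+L}=f_s\circ f_L$, and $g_{s+L}=f_L^*g_s$.
\end{proof}

\end{document}
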